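# Pointwise Representability for Enriched Derivators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathscr E$ be a closed symmetric monoidal derivator. Richardson proved that an $\mathscr E$-morphism from an $\mathscr E$-prederivator $\mathscr A$ to $\mathscr E$ is representable if its underlying enriched functor is. We extend this theorem to morphisms $\mathscr A\to\mathscr E^{A^{\mathrm{op}}}$ for every small category $A$, so that the representing object is a coherent diagram of arbitrary shape. The extension holds for all strong $\mathscr E$-derivators. When $\mathscr E$ is strong, it also holds for a large class of $\mathscr E$-prederivators that need not have limits or colimits. Counterexamples show that the hypotheses cannot be dropped, even for $A=[1]$.

We also prove an unenriched counterpart. It implies that a cocontinuous map of strong derivators has a right adjoint if its underlying functor does. It also implies that Brown representability passes from the underlying category of a triangulated derivator to all of its values.

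## 1 Introduction

### Enriched derivators

A derivator $\mathscr D$ assigns to each small category $A$ a category $\mathscr D(A)$ of coherent diagrams. Usually we understand the underlying category $\mathscr D([0])$ far better than the other values, so it is useful to know which properties can be checked there. This paper answers that question for representability.

Richardson [13] introduced **$\mathscr E$-prederivators** and **$\mathscr E$-derivators** as a setting for weighted homotopy limits and colimits. In an $\mathscr E$-prederivator $\mathscr A$, diagrams $X\in\mathscr A(A)$ and $Y\in\mathscr A(B)$ have a mapping object $[X,Y]\in\mathscr E(A^{\mathrm{op}}\times B)$. Thus a diagram $X$ of shape $A$ represents an $\mathscr E$-morphism
$$[X,-]:\mathscr A\to\mathscr E^{A^{\mathrm{op}}}.$$
His representability theorem concerns the shape $A=[0]$.

**Theorem** ([13, Theorem 5.2.6]). *For any $\mathscr E$-prederivator $\mathscr A$, representability of an $\mathscr E$-morphism $F:\mathscr A\to\mathscr E$ is equivalent to representability of the $\mathscr E([0])$-functor $F:\mathscr A([0])\to\mathscr E([0])$.*

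For other shapes, [13, Theorem 3.8.3] treats triangulated closed $\mathscr E$-modules, assuming Brown representability for every value of the derivator.

### Pointwise representability

Call an $\mathscr E$-morphism $F:\mathscr A\to\mathscr E^{A^{\mathrm{op}}}$ **pointwise representable** if, for each $a\in A$, the $\mathscr E([0])$-functor
$$F_a=a^*\circ F:\mathscr A([0])\to\mathscr E([0])$$
is representable. For $A=[0]$ this condition supplies the representing object. In general it supplies only a diagram $A\to\mathscr A([0])$, which must be lifted to a coherent diagram compatibly with $F$.

We call a prederivator **saturated** if it is equivalent to the prederivator of all diagrams in some strong derivator whose values lie in a given class of objects (Definition 3.1). Examples are all strong derivators, the compact objects of a triangulated derivator, and the prederivator of any small quasicategory. Our main result is Theorem 3.7.

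**Theorem.** *Let $\mathscr A$ be an $\mathscr E$-prederivator whose induced prederivator is saturated. Suppose that $\mathscr E$ is strong, or that $\mathscr A$ admits all weighted homotopy limits. Then, for every small category $A$, an $\mathscr E$-morphism $F:\mathscr A\to\mathscr E^{A^{\mathrm{op}}}$ is representable if and only if it is pointwise representable.*

In particular, the conclusion holds for every strong $\mathscr E$-derivator, over any $\mathscr E$. It does not hold for every $\mathscr E$-derivator: Theorem 5.1 gives a stable counterexample, enriched in spectra, whose underlying category is the derived category of $k[t]$. Example 5.2 shows that the second hypothesis is also needed. Moreover, over a strong $\mathscr E$, a full sub-$\mathscr E$-prederivator of a saturated one satisfies the conclusion *exactly* when it is itself saturated (Corollary 3.8).

### Adjoints and Brown representability

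Our second result, Theorem 4.3, involves no enrichment.

**Theorem.** *Let $\mathscr D$ be a strong derivator. A half-exact functor $H:\mathscr D(A)^{\mathrm{op}}\to\mathbf{Set}$ is representable if and only if $H\circ a_!$ is representable on $\mathscr D([0])$ for each $a\in A$.*

We assume neither stability nor a set of generators. It follows that a cocontinuous map of strong derivators is a left adjoint, or an equivalence, as soon as its underlying functor is. The standard criterion [4, Section 2] asks for this at every shape. It also follows that, in [13, Theorem 3.8.3], Brown representability is needed only for the underlying category.

Several earlier results are close to these. Sets of compact or perfect generators pass from $\mathscr D([0])$ to $\mathscr D(A)$, by Hörmann [6]. Saorín, Šťovíček and Virili [14] lift $t$-structures from $\mathscr D([0])$ to $\mathscr D(A)$, and so lift the adjunctions given by truncation; see also [15]. For functors of $\infty$-categories, Nguyen, Raptis and Schrade [12] detect adjoints on homotopy categories. Arlin [1] shows that small quasicategories embed in prederivators. Our theorems do not assume that the derivators, or the maps between them, come from $\infty$-categories.

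### Organisation

Section 2 shows how to glue diagrams and maps in a strong derivator. Section 3 combines this with the enriched Yoneda lemma to prove the main theorem. Section 4 treats half-exact functors, and Section 5 contains the counterexamples.

**Notation.** We follow the conventions of [13].

- The letters $A,B,C$ denote small categories, $\omega$ is the poset of natural numbers, and $p$ is any functor to $[0]$. We write $X_a=a^*X$.
- Derivators satisfy **Der 1** (coproducts go to products), **Der 2** (isomorphisms are detected pointwise), **Der 3** (Kan extensions exist) and **Der 4** (they are computed pointwise). A prederivator is **strong** if each functor $\mathscr D(A\times[1])\to\mathscr D(A)^{[1]}$ is full and essentially surjective.
- $\mathscr E$ is a closed symmetric monoidal derivator. Its cancelling tensor product is
$$\otimes_B:\mathscr E(B^{\mathrm{op}}\times C)\times\mathscr E(A^{\mathrm{op}}\times B)\to\mathscr E(A^{\mathrm{op}}\times C),$$
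with units $h_B$ and left unit isomorphism $\lambda$.
- We write $[X,Y]$ for the mapping object $\widetilde{\operatorname{map}}(X,Y)$ of [13], and $j:h_A\to[X,X]$ for the unit. The same letter denotes an $\mathscr E$-prederivator and its induced prederivator, in which a map $X\to Y$ is a map $h_A\to[X,Y]$.

## 2 Gluing in strong derivators

This section describes diagrams on a category that is divided into two parts or filtered by a sequence. It also reduces arbitrary shapes to shapes built from discrete categories in these two ways. Statements of this kind are familiar; see [8] for sequences in triangulated derivators. We give proofs because we assume no stability, and strongness only for $[1]$.

We use the following facts from [4].

- Shifts $\mathscr D^A$ of (strong) derivators are (strong) derivators, and pullback maps between them preserve Kan extensions.
- Kan extensions along fully faithful functors are fully faithful.
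- Comma squares are homotopy exact.
- Pullback along a right adjoint does not change homotopy colimits.

### 2.1 Gluing data

**Definition 2.1.** Let $\mathscr P$ be a prederivator, and let $d$ be a functor from $B$ to either $[1]$ or $\omega$. The category $\mathrm{Gl}_d(\mathscr P)$ of **gluing data** is defined as follows.

1. For $d:B\to[1]$, let $i_k:B_k\to B$ be the inclusion of the fibre over $k$. Let $s,t$ be the projections of the comma category $(i_0\downarrow i_1)$, with canonical transformation $\kappa:i_0s\Rightarrow i_1t$. A gluing datum consists of objects $X^k\in\mathscr P(B_k)$, for $k=0,1$, and a map $s^*X^0\to t^*X^1$.
2. For $d:B\to\omega$, let $i_k:B_k\to B$ be the inclusion of the full subcategory on the objects with $d(b)\le k$. A gluing datum consists of objects $X^k\in\mathscr P(B_k)$ and isomorphisms $X^k\cong X^{k+1}|_{B_k}$, for $k\ge0$.

In both cases, morphisms are compatible families of maps. Pullback along the $i_k$, together with $\kappa^*$ in the first case, defines a functor
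$$\mathrm{gl}:\mathscr P(B)\to\mathrm{Gl}_d(\mathscr P).$$

**Proposition 2.2.** *If $\mathscr D$ is a strong derivator and $d:B\to[1]$ is a functor, then $\mathrm{gl}:\mathscr D(B)\to\mathrm{Gl}_d(\mathscr D)$ is full and essentially surjective.*

*Proof.* For $g:P\to Q$ in $\mathscr D(B)$, put
$$\bar g=\kappa^*_Q\circ s^*i_0^*g=t^*i_1^*g\circ\kappa^*_P:\ s^*i_0^*P\to t^*i_1^*Q.$$
We first observe:

$(*)$ If $P$ is in the essential image of $(i_0)_!$ and $Q$ is in that of $(i_1)_*$, then $g\mapsto\bar g$ is a bijection.

Indeed, maps $P\to Q$ then correspond to maps $i_1^*P\to i_1^*Q$. The adjunct $t_!s^*i_0^*P\to i_1^*P$ of $\kappa_P^*$ is invertible, because the comma square is homotopy exact.

Let $\delta=(\mathrm{id},d):B\to B\times[1]$. This functor is fully faithful. If $Y\in\mathscr D(B\times[1])$ has underlying arrow $w:Y_0\to Y_1$ in $\mathscr D(B)$, then
$$\mathrm{gl}(\delta^*Y)=(i_0^*Y_0,\ i_1^*Y_1,\ \bar w).$$
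By $(*)$, a gluing datum determines an arrow $(i_0)_!X^0\to(i_1)_*X^1$. Since $\mathscr D$ is strong, this arrow lifts to some $Y$, and $\delta^*Y$ realises the datum. This proves essential surjectivity.

For fullness, take $X,X'\in\mathscr D(B)$. Put $Y=\delta_!X$ and $Y'=\delta_*X'$, with underlying arrows $w$ and $w'$. Then $\delta^*Y\cong X$ and $\delta^*Y'\cong X'$. We have $(\delta\downarrow(b,0))=(i_0\downarrow b)$ and $((b,1)\downarrow\delta)=(b\downarrow i_1)$, so **Der 4** gives
$$Y_0\cong(i_0)_!i_0^*X,\qquad Y_1'\cong(i_1)_*i_1^*X'.$$
Hence the components $f_k:i_k^*Y_k\to i_k^*Y_k'$ of a morphism $\mathrm{gl}(X)\to\mathrm{gl}(X')$ extend uniquely to maps $g_k:Y_k\to Y_k'$. Their compatibility says that
$$\overline{w'g_0}=\overline{w'}\circ s^*f_0=t^*f_1\circ\bar w=\overline{g_1w}.$$
By $(*)$, we have $w'g_0=g_1w$. Since $\mathscr D$ is strong, $(g_0,g_1)$ lifts to a map $g:Y\to Y'$. Then $\delta^*g$ induces $(f_0,f_1)$. ∎

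### 2.2 Two collapsing functors

Let $T$ be the poset
$$v_0\leftarrow e_0\to v_1\leftarrow e_1\to v_2\leftarrow\cdots,$$
and let $q:T\to\omega$ send $v_n$ and $e_n$ to $n$.

For a category $A$, let $\Delta_A$ have as objects the functors $\sigma:[n]\to A$, and as morphisms the *injective* monotone maps over $A$. Let $q:\Delta_A\to A$ be the last vertex functor, $\sigma\mapsto\sigma(n)$. This replacement of $A$, and the cone argument below, are used by Cisinski [3] and Hörmann [7].

In either case, call a diagram on the source of $q$ **$q$-constant** if it inverts every arrow that $q$ sends to an identity.

**Lemma 2.3.** *Let $q$ be either of these functors. In any derivator, $q^*$ is fully faithful, and its essential image consists of the $q$-constant diagrams.*

*Proof.* It suffices to show that the unit $Z\to q^*q_!Z$ is invertible for $q$-constant $Z$. The counit is then invertible by a triangle identity and **Der 2**, since $q$ is surjective on objects.

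The fibres of $q$ are connected, so we need only check the unit at one object $b$ of each fibre. By **Der 4**, it is there the canonical map from $Z_b$ to the homotopy colimit of $Z$ over $(q\downarrow q(b))$.

First take $q:T\to\omega$ and $b=v_n$. Let $T_{m,n}$ be the subposet on the $v_k,e_k$ with $m\le k\le n$, so that $(q\downarrow n)=T_{0,n}$. For $m<n$, put $T'=T_{m,n}\setminus\{v_m\}$. Since $Z$ inverts $e_m\to v_m$, its restriction to $T_{m,n}$ is left Kan extended from $T'$. The inclusion $T_{m+1,n}\subset T'$ has a left adjoint, sending $e_m$ to $v_{m+1}$. So the homotopy colimits over $T_{m,n}$ and $T_{m+1,n}$ agree. As $v_n$ is terminal in $T_{n,n}$, this case follows.

Now take $q:\Delta_A\to A$, and let $b$ be the vertex $a:[0]\to A$. Put $K=(q\downarrow a)$ and $o=(b,\mathrm{id}_a)\in K$, and let $V$ be the pullback of $Z$ to $K$. Define $c:K\to K$ by
$$c(\sigma,f)=(\sigma*f,\mathrm{id}_a),$$
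where $\sigma*f$ is the simplex obtained by appending $f:\sigma(n)\to a$. The inclusions of the old face and of the new vertex give natural transformations
$$\mathrm{id}_K\overset{\alpha}{\Longrightarrow}c\overset{\beta}{\Longleftarrow}o\circ p .$$
All components of $\beta$, and the component $\alpha_o$, lie over $\mathrm{id}_a$. Therefore $r=(\beta_V^*)^{-1}\alpha_V^*:V\to p^*V_o$ is defined, and $r_o$ is invertible.

By naturality of $\alpha^*$ and $\beta^*$, every map $g:V\to p^*Y$ equals $p^*(g_o)\circ r$. Conversely, every map $k:V_o\to Y$ is the component at $o$ of $p^*(kr_o^{-1})\circ r$. Thus $g\mapsto g_o$ is bijective, and $V_o\to\operatorname{hocolim}V$ is invertible. ∎

### 2.3 Sequences

**Proposition 2.4.** *Let $\mathscr D$ be a strong derivator. The following functors are full and essentially surjective:*

1. *the underlying diagram functor $\mathscr D(\omega)\to\mathscr D([0])^\omega$;*
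2. *the functor $\mathrm{gl}:\mathscr D(B)\to\mathrm{Gl}_d(\mathscr D)$, for any $d:B\to\omega$.*

*Proof.* (1) Consider the functor $T\to[1]$ with $e_n\mapsto0$ and $v_n\mapsto1$. Its fibres and their comma category are discrete. By **Der 1** and Proposition 2.2, the functor $\mathscr D(T)\to\mathscr D([0])^T$ is full and essentially surjective. Now restrict to $q$-constant diagrams and apply Lemma 2.3.

(2) Let $\delta=(\mathrm{id},d):B\to B\times\omega$. For $Y\in\mathscr D(B\times\omega)$, the transformations $\delta i_n\Rightarrow(i_n,n)$ induce maps
$$\nu_n:i_n^*\delta^*Y\to i_n^*Y_n,$$
compatible with the maps $Y_n\to Y_{n+1}$.

A gluing datum gives, by adjunction, maps $(i_n)_!X^n\to(i_{n+1})_!X^{n+1}$. Their restrictions to $B_n$ are the given isomorphisms. By (1) for $\mathscr D^B$, this sequence lifts to some $Y$. At $b\in B_n$, the map $\nu_n$ is $(Y_{d(b)})_b\to(Y_n)_b$, which is invertible. So the $\nu_n$ identify $\mathrm{gl}(\delta^*Y)$ with the given datum.

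For fullness, let $(f_n):\mathrm{gl}(X)\to\mathrm{gl}(X')$ be a morphism. Put $Y=\delta_!X$, so that $\delta^*Y\cong X$. Since $(\delta\downarrow(b,n))=(i_n\downarrow b)$, the map $\nu_n$ exhibits $Y_n$ as $(i_n)_!i_n^*X$. Thus the $f_n$ correspond to a compatible family of maps $g_n:Y_n\to X'$, with $i_n^*g_n\circ\nu_n=f_n$.

By (1), this family lifts to $g:Y\to\pi^*X'$, where $\pi:B\times\omega\to B$ is the projection. Then $\delta^*g:X\to X'$ satisfies $i_n^*\delta^*g=i_n^*g_n\circ\nu_n=f_n$. ∎

## 3 A representability theorem for $\mathscr E$-prederivators

We will construct a representing diagram by repeated gluing. At each stage we must also glue $\mathscr E$-natural isomorphisms, and Section 2 does not do this functorially. The solution, in Proposition 3.6, is to glue a single component and then apply the Yoneda lemma.

### 3.1 Saturated prederivators

**Definition 3.1.** A prederivator $\mathscr A$ is **saturated** if there is a fully faithful prederivator map $\mathscr A\to\mathscr D$ to a strong derivator with the following property: an object $X\in\mathscr D(A)$ lies in the essential image whenever each $X_a$ does.

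This condition is self-dual, and it implies that $\mathscr A$ is strong.

**Example 3.2.** Strong derivators are saturated. So are the maximal sub-$\mathscr E$-prederivators [13, Example 5.1.3] of strong $\mathscr E$-derivators, including the prederivator of compact objects in a triangulated derivator. If $Q$ is a full subcategory of a bicomplete quasicategory, then $A\mapsto\operatorname{Ho}(Q^{NA})$ is saturated by [11]. By the Yoneda embedding, this covers every small quasicategory.

**Lemma 3.3.** *A saturated prederivator satisfies **Der 1**, **Der 2**, and the conclusions of Proposition 2.2, Lemma 2.3 and Proposition 2.4.*

*Proof.* The statements about maps hold because $\mathscr A$ is full in $\mathscr D$. Each object constructed in $\mathscr D$ has its values among those of the given data, up to isomorphism. It therefore lies in the essential image of $\mathscr A$. ∎

### 3.2 Presheaves

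Let $\mathscr A$ be an $\mathscr E$-prederivator. It is convenient to work contravariantly. A **presheaf of shape $A$** is an $\mathscr E$-morphism $F:\mathscr A^{\mathrm{op}}\to\mathscr E^A$. By adjunction, it amounts to objects $FZ\in\mathscr E(C^{\mathrm{op}}\times A)$, for all $C$ and $Z\in\mathscr A(C)$, with an associative and unital action
$$\mu:FZ'\otimes_{C'}[Z,Z']\to FZ,\qquad Z'\in\mathscr A(C').$$
An $\mathscr E$-natural transformation is a family of maps commuting with the actions. Write $\widehat{\mathscr A}(A)$ for the resulting category.

Each $-\otimes_{C'}[Z,Z']$ is a derivator map, so we can pull back presheaves in the variable $A$. This makes $\widehat{\mathscr A}$ a prederivator, and evaluation at $Z\in\mathscr A(C)$ is a strict prederivator map $\widehat{\mathscr A}\to\mathscr E^{C^{\mathrm{op}}}$. We need two results of [13].

**(Y1)** The assignment $X\mapsto yX=[-,X]$ is a fully faithful prederivator map $y:\mathscr A\to\widehat{\mathscr A}$ [13, Corollary 4.2.3, Definition 5.1.1 and Proposition 5.1.12].

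**(Y2)** For $X\in\mathscr A(A)$ and $F\in\widehat{\mathscr A}(A)$, maps $yX\to F$ correspond bijectively to maps $x:h_A\to FX$. The component at $Z$ of the map corresponding to $x$ is
$$[Z,X]\xrightarrow{\lambda^{-1}}h_A\otimes_A[Z,X]\xrightarrow{x\otimes1}FX\otimes_A[Z,X]\xrightarrow{\mu}FZ.$$
This is the Yoneda lemma [13, Theorem 4.2.1 and Remark 4.2.2].

By Richardson's theorem, quoted in the introduction, $F$ is pointwise representable exactly when every $F_a\in\widehat{\mathscr A}([0])$ is in the essential image of $y$.

**Lemma 3.4.** *The prederivator $\widehat{\mathscr A}$ satisfies **Der 2**. For discrete $A$, the functor $\widehat{\mathscr A}(A)\to\prod_a\widehat{\mathscr A}([0])$ is fully faithful. For any $A$, the functor $q^*:\widehat{\mathscr A}(A)\to\widehat{\mathscr A}(\Delta_A)$ is fully faithful.*

*Proof.* These statements hold in each derivator $\mathscr E^{C^{\mathrm{op}}}$, the last by Lemma 2.3. So we can invert or lift maps componentwise, and uniquely. The resulting families commute with the actions, since this can be tested after a faithful pullback. ∎

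The next lemma is needed only when $\mathscr E$ is not strong.

**Lemma 3.5.** *Suppose $\mathscr A$ admits all weighted homotopy colimits. Let $F\in\widehat{\mathscr A}(B)$ be pointwise representable, and let $X\in\mathscr A(B)$. Then $FX$ is a retract of $[X,Y]$ for some $Y\in\mathscr A(B)$.*

*Proof.* Put $W=FX\in\mathscr E(B^{\mathrm{op}}\times B)$, and write $\{W,-\}$ for the right adjoint of the derivator map $-\otimes_BW$. Let $Y=W\otimes_BX$ be the weighted homotopy colimit. By definition there are $\mathscr E$-natural isomorphisms $[Y,V]\cong\{W,[X,V]\}$. By the Yoneda lemma, they are induced by a map $\eta:W\to[X,Y]$.

For a presheaf $G$ of any shape, let $c_G:GY\to\{W,GX\}$ be adjunct to
$$GY\otimes_BW\xrightarrow{1\otimes\eta}GY\otimes_B[X,Y]\xrightarrow{\mu}GX.$$
This map is natural in $G$ and compatible with pullback. For $G=yV$ it is the isomorphism above. Hence $c_F$ is invertible, by **Der 2**.

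It follows that there is a map $e:h_B\to FY$ with
$$\mu\circ(e\otimes\eta)=\lambda:h_B\otimes_BW\to W.$$
Then $\mu\circ(e\otimes1)\circ\lambda^{-1}:[X,Y]\to FX$ is a retraction of $\eta$. ∎

**Proposition 3.6.** *Let $\mathscr A$ be saturated. Suppose that $\mathscr E$ is strong, or that $\mathscr A$ admits all weighted homotopy colimits. Let $d$ be a functor from $B$ to $[1]$ or $\omega$, and let $F\in\widehat{\mathscr A}(B)$. If every $i_k^*F$ is representable, then so is $F$.*

*Proof.* By (Y1), $\mathrm{gl}(F)$ is isomorphic to the image under $y$ of a gluing datum in $\mathscr A$. By Lemma 3.3, that datum is realised by some $X\in\mathscr A(B)$. We obtain an isomorphism $\mathrm{gl}(yX)\cong\mathrm{gl}(F)$, with components
$$\theta^k:i_k^*yX\to i_k^*F.$$
Evaluating at $X$ gives a morphism $(\theta_X^k):\mathrm{gl}([X,X])\to\mathrm{gl}(FX)$ of gluing data in $\mathscr E^{B^{\mathrm{op}}}$. We claim that it is induced by a map $f:[X,X]\to FX$.

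If $\mathscr E$ is strong, this follows from Propositions 2.2 and 2.4.

Otherwise, note that $F$ is pointwise representable, since the $B_k$ contain all objects of $B$. By Lemma 3.5, it suffices to lift morphisms $\mathrm{gl}([X,X])\to\mathrm{gl}([X,Y])$ for $Y\in\mathscr A(B)$. The weighted homotopy colimits form an $\mathscr E$-category adjunction
$$-\otimes_BX:\mathscr E^{B^{\mathrm{op}}}\rightleftarrows\mathscr A:[X,-]$$
by [13, Theorem 4.2.6]. This induces an adjunction of prederivators [13, Proposition 5.2.1 and Lemma 5.2.2], and hence an adjunction on gluing data compatible with $\mathrm{gl}$. So we need only lift morphisms $\mathrm{gl}([X,X]\otimes_BX)\to\mathrm{gl}(Y)$ in $\mathscr A$. Lemma 3.3 does this, which proves the claim.

Let $\theta:yX\to F$ correspond to $f\circ j:h_B\to FX$ under (Y2). We show that $i_k^*\theta=\theta^k$. For any $Z$, the map
$$\zeta=(j\otimes1)\circ\lambda^{-1}:[Z,X]\to[X,X]\otimes_B[Z,X]$$
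is a section of the action of $yX$, and $\theta_Z=\mu\circ(f\otimes1)\circ\zeta$. Pull back along $i_k$, suppressing the isomorphisms that commute $i_k^*$ with $-\otimes_B[Z,X]$. Since $i_k^*f=\theta^k_X$ and $\theta^k$ commutes with the actions, we get
$$i_k^*\theta_Z=\mu\circ(\theta_X^k\otimes1)\circ i_k^*\zeta=\theta_Z^k\circ\mu\circ i_k^*\zeta=\theta_Z^k.$$
Thus $\theta$ is a pointwise isomorphism, and it is invertible by Lemma 3.4. ∎

### 3.3 The main theorem and its consequences

**Theorem 3.7.** *Let $\mathscr A$ be an $\mathscr E$-prederivator whose induced prederivator is saturated. Suppose that $\mathscr E$ is strong, or that $\mathscr A$ admits all weighted homotopy limits. Then, for every small category $A$, an $\mathscr E$-morphism $F:\mathscr A\to\mathscr E^{A^{\mathrm{op}}}$ is representable if and only if it is pointwise representable.*

*Proof.* If $X$ represents $F$, then $X_a$ represents $F_a$. For the converse, replace $\mathscr A$ and $A$ by their opposites. We are then under the hypotheses of Proposition 3.6, and must represent a pointwise representable presheaf $F\in\widehat{\mathscr A}(A)$.

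Let $B=\Delta_A$ and $G=q^*F$, and let $d:B\to\omega$ send a simplex to its dimension. The fibres of $d$ are discrete. So the restriction of $G$ to each fibre is representable, by **Der 1** for $\mathscr A$ and Lemma 3.4.

The category of simplices of dimension at most $n+1$ maps to $[1]$, with fibres the simplices of dimension at most $n$ and those of dimension $n+1$. By induction and Proposition 3.6, $G$ is representable on the simplices of dimension at most $n$, for every $n$. Applying Proposition 3.6 to $d$ itself gives $Z\in\mathscr A(\Delta_A)$ with
$$yZ\cong q^*F.$$

Since $y$ reflects isomorphisms, $Z$ is $q$-constant. By Lemma 3.3, $Z\cong q^*X$ for some $X\in\mathscr A(A)$. Then $q^*yX\cong q^*F$, and Lemma 3.4 gives $yX\cong F$. ∎

For sub-$\mathscr E$-prederivators we obtain a converse.

**Corollary 3.8.** *Let $\mathscr A$ be a full sub-$\mathscr E$-prederivator of a saturated $\mathscr E$-prederivator $\mathscr B$. Suppose that $\mathscr E$ is strong, or that $\mathscr A$ admits all weighted homotopy limits. The following are equivalent:*

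1. *For every $A$, each pointwise representable $\mathscr E$-morphism $\mathscr A\to\mathscr E^{A^{\mathrm{op}}}$ is representable.*
2. *Up to isomorphism, $\mathscr A$ contains each diagram of $\mathscr B$ whose values are isomorphic to objects of $\mathscr A([0])$.*
3. *$\mathscr A$ is saturated.*

*If $\mathscr A$ is an $\mathscr E$-derivator, they hold if and only if $\mathscr A$ is strong.*

*Proof.* Composing embeddings shows that (2) implies (3). Theorem 3.7 shows that (3) implies (1).

Assume (1), and let $X\in\mathscr B(A)$ be as in (2). The restriction of $[X,-]$ to $\mathscr A$ is pointwise representable, so it is represented by some $X'\in\mathscr A(A)$. By the Yoneda lemma, the representing isomorphism is $[f,-]$ for a map $f:X\to X'$ in $\mathscr B(A)$. Then $[f_a,Z]$ is invertible for every $Z\in\mathscr A([0])$. The source and target of $f_a$ lie in $\mathscr A([0])$ up to isomorphism, so $f_a$ is invertible. By **Der 2**, so is $f$.

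Finally, an $\mathscr E$-derivator induces a derivator [13, Theorem 5.3.10], and a derivator is saturated exactly when it is strong. ∎

We do not know whether, for strong $\mathscr E$, condition (1) implies (3) without an ambient $\mathscr B$.

**Corollary 3.9.** *Let $\mathscr A$ satisfy the hypotheses of Theorem 3.7, and let $G:\mathscr A\to\mathscr B$ be an $\mathscr E$-morphism to any $\mathscr E$-prederivator. Then $G$ has a left adjoint, or is an equivalence, if and only if the same is true of its underlying $\mathscr E([0])$-functor.*

*Proof.* The conditions are clearly necessary. Suppose the underlying $\mathscr E([0])$-functor has a left adjoint. For $X\in\mathscr B(A)$, the $\mathscr E$-morphism $[X,G-]$ is pointwise representable, since its value at $a$ is $[X_a,G-]$. It is therefore representable, and the representing objects form a left adjoint by [13, Theorem 4.2.6].

If the underlying functor is an equivalence, the unit and counit are invertible on underlying categories. They are then invertible everywhere, since $\mathscr E$-prederivators satisfy **Der 2** [13, Proposition 5.3.4]. ∎

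For strong modules, the next result extends [13, Corollary 5.2.7] to all shapes.

**Corollary 3.10.** *Let $\mathscr D$ be a closed $\mathscr E$-module that is strong. A derivator map $F:\mathscr D\to\mathscr E^{A^{\mathrm{op}}}$ is representable if and only if it is continuous, it preserves cotensors, and for each $a\in A$ the functor*
$$\mathscr D([0])\to\mathbf{Set},\qquad Z\mapsto\mathscr E([0])(\mathbb 1,(FZ)_a)$$
*is representable.*

*Proof.* Representable maps have these properties by [13, Section 3.7]. Conversely, $\mathscr D$ gives an $\mathscr E$-derivator [13, Theorem 5.3.7], and $F$ gives an $\mathscr E$-morphism by the dual of [13, Proposition 4.1.19]. Its underlying $\mathscr E([0])$-functor preserves cotensors. So does $a^*$, because its left adjoint commutes with tensors.

By [9, Theorem 4.85], a cotensor-preserving enriched functor from a cotensored category to the base is representable if its underlying set-valued functor is. Thus $F$ is pointwise representable. Theorem 3.7 gives an $\mathscr E$-natural isomorphism $F\cong[X,-]$, which induces an isomorphism of derivator maps. ∎

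## 4 A representability theorem for strong derivators

We now drop the enrichment. The proof of Theorem 4.3 follows the outline of Brown's argument [2]. Since we have no compact generators, we arrange instead that the sequence of approximations is pointwise interleaved with a constant sequence.

**Definition 4.1.** Let $\mathscr D$ be a derivator, and let $\Lambda=(1\leftarrow0\to2)$. A functor $H:\mathscr D([0])^{\mathrm{op}}\to\mathbf{Set}$ is **half-exact** if it takes coproducts to products and, for each $S\in\mathscr D(\Lambda)$, the map
$$H(\operatorname{hocolim}S)\to H(S_1)\times_{H(S_0)}H(S_2)$$
is surjective. For functors on $\mathscr D(A)$, we apply this definition to $\mathscr D^A$.

**Lemma 4.2.** *Let $\mathscr D$ be a strong derivator. Representable functors on $\mathscr D([0])$ are half-exact. Moreover, any half-exact $H$ has the following properties.*

1. *Suppose $f,g:W\to X$ and $x\in H(X)$ satisfy $f^*x=g^*x$. Then there are $t:X\to X'$ and $x'\in H(X')$ with $tf=tg$ and $t^*x'=x$.*
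2. *For $S\in\mathscr D(\omega)$, the map $H(\operatorname{hocolim}S)\to\lim_nH(S_n)$ is surjective.*

*Proof.* By Proposition 2.2 and **Der 1**, the functor $\mathscr D(\Lambda)\to\mathscr D([0])^\Lambda$ is full and essentially surjective. Fullness, applied to maps $S\to p^*Y$, shows that representable functors are half-exact.

For (1), lift the span $X\leftarrow W\sqcup W\to W$ formed by $(f,g)$ and the codiagonal. Let $X'$ be its homotopy colimit, and extend $(x,f^*x)$ to $X'$.

For (2), let $m:T\to\Lambda$ send each $e_n$ to $0$, and send $v_n$ to $1$ or $2$ according as $n$ is even or odd. By Lemma 2.3, $\operatorname{hocolim}S\cong\operatorname{hocolim}m_!q^*S$. The category $(m\downarrow0)$ is discrete, and each component of $(m\downarrow1)$ or $(m\downarrow2)$ has a terminal object $v_n$. So the underlying span of $m_!q^*S$ is
$$\coprod_{n\text{ even}}S_n\longleftarrow\coprod_nS_n\longrightarrow\coprod_{n\text{ odd}}S_n,$$
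where the middle summand $S_n$ maps identically to $S_n$ and by the transition map to $S_{n+1}$. A compatible family gives an element of the fibre product in Definition 4.1, and therefore extends. ∎

**Theorem 4.3.** *Let $\mathscr D$ be a strong derivator. A half-exact functor $H:\mathscr D(A)^{\mathrm{op}}\to\mathbf{Set}$ is representable if and only if $H\circ a_!$ is representable for each $a\in A$.*

*Proof.* If $X$ represents $H$, then $X_a$ represents $H\circ a_!$. For the converse, consider the adjunction
$$L:\prod_{a}\mathscr D([0])\rightleftarrows\mathscr D(A):U,\qquad LV=\coprod_aa_!V_a,\quad UX=(X_a)_a,$$
with counit $\epsilon$. By hypothesis, $H\circ L$ is represented by an object $P$, with universal element $z\in H(LP)$.

A *pair* is an object $X\in\mathscr D(A)$ together with an element $x\in H(X)$. Let $r_x:UX\to P$ classify $\epsilon^*x\in H(LUX)$. For a map of pairs $f:(X,x)\to(X',x')$, we have $r_{x'}\circ Uf=r_x$. Call a pair *good* if $r_x$ is invertible. By **Der 2**, every map between good pairs is invertible.

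We claim that every pair $(X,x)$ maps to a good pair. Put $X^0=X\sqcup LP$, with element $x^0=(x,z)$, and let $s_0:P\to UX^0$ be adjunct to the inclusion. Writing $r_n$ for $r_{x^n}$, we have $r_0s_0=\mathrm{id}$.

Suppose we have $(X^n,x^n)$ and $s_n$ with $r_ns_n=\mathrm{id}$. The maps
$$\epsilon,\ \ \epsilon\circ L(s_nr_n):LUX^n\to X^n$$
pull $x^n$ back to the elements classified by $r_n$ and $r_ns_nr_n$, which are equal. By Lemma 4.2(1), some map of pairs $t_n:(X^n,x^n)\to(X^{n+1},x^{n+1})$ coequalises them. Put $s_{n+1}=Ut_n\circ s_n$. Taking adjuncts, we find
$$Ut_n=s_{n+1}r_n,\qquad r_{n+1}s_{n+1}=\mathrm{id}.$$

Lift the sequence $(X^n)$ to $S\in\mathscr D^A(\omega)$, using Proposition 2.4. Let $X^\infty$ be its homotopy colimit, with canonical map $\iota:X^0\to X^\infty$. By Lemma 4.2(2), the $x^n$ extend to an element $x^\infty$. Since $r_\infty\circ U\iota\circ s_0=\mathrm{id}$, the claim will follow once $U\iota\circ s_0$ is invertible.

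Fix $a\in A$, and lift the sequence
$$P_a\xrightarrow{s_0}X_a^0\xrightarrow{r_0}P_a\xrightarrow{s_1}X_a^1\xrightarrow{r_1}\cdots$$
to $S'\in\mathscr D(\omega)$. The inclusions of the even and of the odd numbers in $\omega$ are right adjoints. So both restrictions of $S'$ have the same homotopy colimit as $S'$.

The even restriction has invertible transition maps, so it is left Kan extended from its first term. Hence $P_a=S_0'\to\operatorname{hocolim}S'$ is invertible. The odd restriction has the same underlying sequence as $a^*S$. By Proposition 2.4(1) and **Der 2**, this identification lifts to an isomorphism in $\mathscr D(\omega)$. The resulting isomorphism $\operatorname{hocolim}S'\cong X_a^\infty$ identifies $P_a\to\operatorname{hocolim}S'$ with $(U\iota\circ s_0)_a$. This proves the claim.

In particular, a good pair $(X,x)$ exists. We show that
$$\mathscr D(A)(W,X)\to H(W),\qquad f\mapsto f^*x$$
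is bijective. Given $w\in H(W)$, map the pair $(X\sqcup W,(x,w))$ to a good pair $(X',x')$. Then $X\to X'$ is invertible, and $W\to X'\cong X$ pulls $x$ back to $w$.

Now suppose $f^*x=g^*x$. By Lemma 4.2(1) and the claim, some map from $(X,x)$ to a good pair coequalises $f$ and $g$. That map is invertible, so $f=g$. ∎

**Corollary 4.4.** *A map $F:\mathscr D_1\to\mathscr D_2$ of strong derivators has a right adjoint if and only if it is cocontinuous and its underlying functor has a right adjoint. It is an equivalence if and only if it is cocontinuous and its underlying functor is an equivalence.*

*Proof.* Only sufficiency needs proof. For $Y\in\mathscr D_2(A)$, the functor $H=\mathscr D_2(A)(F-,Y)$ is half-exact, by cocontinuity and Lemma 4.2. Also $H\circ a_!\cong\mathscr D_2([0])(F-,Y_a)$ is representable. By Theorem 4.3, every component of $F$ has a right adjoint. Since $F$ is cocontinuous, these form a right adjoint derivator map [4, Section 2].

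If the underlying functor is an equivalence, the unit and counit are invertible by **Der 2**. ∎

Recall that a triangulated category with coproducts **satisfies Brown representability** if every cohomological functor taking coproducts to products is representable.

**Corollary 4.5.** *Let $\mathscr D$ be a triangulated, that is, strong and stable, derivator. If $\mathscr D([0])$ satisfies Brown representability, then so does every $\mathscr D(A)$.*

*If in addition $\mathscr E$ is triangulated and $\mathscr D$ is a closed $\mathscr E$-module, then a derivator map $\mathscr D^{\mathrm{op}}\to\mathscr E^A$ is representable if and only if it is continuous and preserves cotensors.*

*Proof.* Let $H$ be a cohomological functor on $\mathscr D(A)$ taking coproducts to products. It is half-exact, by the Mayer–Vietoris triangle
$$S_0\to S_1\oplus S_2\to\operatorname{hocolim}S\to\Sigma S_0$$
of [5]. Each $a_!$ is exact and preserves coproducts, so $H\circ a_!$ is representable. By Theorem 4.3, $H$ is representable as a set-valued functor. A natural bijection between additive functors is additive, which proves the first statement. The second is [13, Theorem 3.8.3], whose hypothesis we have just verified. ∎

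## 5 Counterexamples

We finish by showing that the hypotheses are needed. Derivators that are not strong were constructed by Lagkas-Nikolos [10] as levelwise modules over a monad. The base of enrichment in Example 5.2 is of that kind. Theorem 5.1 uses a different construction, which preserves the spectral enrichment.

Fix a field $k$. For a ring $R$, write $\mathscr D_R$ for the triangulated derivator of unbounded complexes of $R$-modules.

**Theorem 5.1.** *Let $R=k[t]$, and let $\mathscr E$ be the derivator of spectra. There is a full stable subderivator $\mathscr D'\subset\mathscr D_R$, closed under Kan extensions, with the following properties.*

1. *$\mathscr D'$ is a closed $\mathscr E$-module, and hence an $\mathscr E$-derivator.*
2. *$\mathscr D'([0])=\mathscr D_R([0])$.*
3. *Some pointwise representable $\mathscr E$-morphism $\mathscr D'\to\mathscr E^{[1]^{\mathrm{op}}}$ is not representable.*

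*Proof.* Let $S=k\langle t,s\rangle/(tst-t)$, and let $\Phi:\mathscr D_S\to\mathscr D_R$ be restriction of scalars. Restriction preserves quasi-isomorphisms. It is right Quillen for the projective model structures and left Quillen for the injective ones. So $\Phi$ has both adjoints.

Let $\mathscr D'(A)$ be the full subcategory of $\mathscr D_R(A)$ on the objects isomorphic to some $\Phi Y$. It is closed under pullbacks and Kan extensions, and it inherits **Der 1** from $\mathscr D_S$ and $\mathscr D_R$. Thus $\mathscr D'$ is a stable derivator.

(1) Triangulated derivators are closed $\mathscr E$-modules, and cocontinuous maps between them preserve tensors [13, Examples 3.4.6 and 3.4.9]. This applies to $\Phi$ and to its left adjoint, so $\Phi$ also preserves cotensors [13, Proposition 3.7.5]. Hence $\mathscr D'$ is closed under tensors and cotensors, and the closed module structure restricts.

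(2) Since $R$ is a principal ideal domain, every complex is isomorphic in $\mathscr D_R([0])$ to its homology with zero differential. Every $R$-module extends to an $S$-module, since for any linear endomorphism $t$ there is a linear map $s$ with $tst=t$.

(3) Let $X\in\mathscr D_R([1])$ be the arrow $t:R\to R$. We claim that no object of $\mathscr D'([1])$ has underlying arrow isomorphic to that of $X$. Otherwise, taking $H_0$ gives a map of $S$-modules $M\to N$ that is isomorphic over $R$ to $t:R\to R$. Since $t$ is injective on $N$, the relation $tst=t$ gives $st=1$ on $N$. The image $tN$ of $M$ is an $S$-submodule, so it contains $stN=N$. This contradicts $tR\ne R$.

The restriction of $[X,-]$ to $\mathscr D'$ is pointwise representable by (2). By the Yoneda lemma in $\mathscr D'([0])$, a representing object would have underlying arrow isomorphic to that of $X$. So there is none. ∎

Thus saturation cannot be dropped from Theorem 3.7, even when $\mathscr E$ is strong and $\mathscr A$ has all weighted homotopy limits and colimits. Also, the inclusion $\mathscr D'\to\mathscr D_R$ is cocontinuous and is the identity on underlying categories, but it is not an equivalence. So Corollary 4.4 needs $\mathscr D_1$ to be strong.

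**Example 5.2.** Let $\mathscr E(A)$ be the category of pairs $(W,g)$, where $g$ is an automorphism of $W\in\mathscr D_k(A)$. The derivator axioms pass from $\mathscr D_k$ to $\mathscr E$. This derivator is closed symmetric monoidal, with automorphisms acting diagonally on tensor products and by conjugation on mapping objects. The map
$$\tau:\mathscr D_k\to\mathscr E,\qquad W\mapsto(W,\mathrm{id})$$
is fully faithful, cocontinuous and monoidal. Applying it to the mapping objects $[-,-]$ of $\mathscr D_k$ gives an $\mathscr E$-prederivator $\mathscr A$. Its induced prederivator is the strong derivator $\mathscr D_k$.

The sequence of diagrams
$$0\to(0\to k)\to(k\xrightarrow{=}k)\to(k\to0)\to0$$
does not split. Its connecting map $\xi:(k\to0)\to(0\to\Sigma k)$ in $\mathscr D_k([1])$ is therefore nonzero, although it is pointwise zero. So $g=1+\xi$ is a nonidentity automorphism of
$$Y=(k\to0)\oplus(0\to\Sigma k)$$
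that is pointwise the identity.

Since $[g,-]$ commutes with composition, the formula
$$FZ=([Y,Z],[g,Z])$$
defines an $\mathscr E$-morphism $F:\mathscr A\to\mathscr E^{[1]^{\mathrm{op}}}$. Each $F_a$ is represented by $Y_a$. However, the automorphism $[g,Y]$ of $FY$ is not the identity, whereas every value of a representable $\mathscr E$-morphism carries the identity. So $F$ is not representable, and the second hypothesis of Theorem 3.7 cannot be dropped.

The same example shows that Corollary 4.4 needs $\mathscr D_2$ to be strong. The category $\mathscr D_k([0])$ is that of graded vector spaces, so taking fixed points gives a right adjoint to the underlying functor of $\tau$. If $\tau$ itself had a right adjoint, the counit at $(Y,g)$ would be pointwise invertible. It would then be invertible, forcing $g=\mathrm{id}$.
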